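\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{natbib}
\usepackage[textwidth=5.5in,textheight=9in]{geometry}

\newcommand{\I}{\mathbb{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Recovering average derivative weights by matching quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted average derivative effects (ADEs) summarise the effect of a continuous treatment in one number. Hines, Diaz-Ordaz and Vansteelandt showed that every normalised Riesz representer with conditional mean zero defines a weighted ADE, and gave its weight. The available proofs either integrate by parts, which leaves boundary terms to control, or expand the regression function about a fixed treatment value, which needs an extra moment condition. We give a proof with neither complication. The weight, multiplied by the treatment density, is the gap between two cumulative distribution functions, and the theorem follows on integrating over the region between their graphs in both orders. This is a single application of Fubini's theorem, and the condition for applying it is exactly that the weighted ADE exists.
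\end{abstract}

\section{Introduction}

The effect of a continuous treatment $A$ on an outcome $Y$, adjusted for covariates $X$, is often described by a weighted average derivative effect (ADE), $E\{w(A,X)\mu'(A,X)\}$. Here $\mu(a,x)=E(Y\mid A=a,X=x)$ and a prime denotes differentiation in $a$. Inference usually starts by rewriting this estimand as $E\{\alpha(A,X)Y\}$, where the Riesz representer $\alpha$ is computed from the weight $w$ \citep{Powell1989}.

\citet{Hines2021} go in the opposite direction. Their main result, Theorem 1 of that paper, starts from any normalised $\alpha$ with $E(\alpha\mid X)=0$ and produces a weight $w$ such that $E(\alpha f)=E(wf')$ for differentiable, square integrable $f$. An estimand can therefore be chosen for the convenience of its representer and still be read as a weighted ADE. The statement places no condition on the growth or oscillation of $f$ near the ends of the treatment support, and this is where the work lies in proving it.

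Our contribution, in Section \ref{sect:main}, is a simpler proof of this theorem in its full generality. The positive and negative parts of $\alpha$ define two measures of equal mass on the treatment axis. Consider the region between the graphs of their distribution functions, counted with a sign according to which graph is higher. Slicing it vertically, the integral of $f'$ over the region is $E(wf'\mid X)$. Slicing it horizontally, the same integral is $E(\alpha f\mid X)$. The argument does not differentiate the weight, has no boundary terms, and involves no truncation or passage to a limit.

For completeness, Section \ref{sect:optimal} verifies the two optimality theorems of \citet{Hines2021} by a standard orthogonality argument.

\section{Related work}
\label{sect:related}

We know of two existing routes to the identity. The first is integration by parts. \citet[Appendices A.2 and A.3]{Hines2021} differentiate $wp_0$, where $p_0$ is the conditional treatment density, and set $fwp_0$ to zero at the ends of the support. For unbounded $f$ this step needs a further argument, since square integrability alone does not make the boundary term vanish (Example \ref{ex:boundary}). \citet{Yu2026} also integrates by parts, and in his Proposition 2 controls the boundary term by assuming that $f$ is absolutely continuous with finite limits at both ends. Closely related covariance identities appear in the literature on Stein's method \citep{Saumard2018,Ernst2020}. There, too, \citet{Ernst2020} impose a boundary condition and give separate criteria for checking it.

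The second route, the shortest we know, substitutes $f(A)=f(a_0)+\int_{a_0}^A f'$ for a fixed $a_0$ and exchanges the integral with the expectation. It goes back at least to \citet{Stein1981} for normal $A$. The resulting weights for linear $\alpha$ are those of \citet{Yitzhaki1996}, and \citet[Section 6]{Kolesar2025} treat general $\alpha$ and arbitrary treatment distributions. Omitting covariates, the exchange is justified when
\begin{align}
E\left|\alpha(A)\int_{a_0}^{A}|f'(a)|\,da\right|<\infty. \label{anchor}
\end{align}
This is harmless for monotone $\alpha$. In general it is an additional assumption, because it ignores the cancellation between positive and negative values of $\alpha$. It can fail for every $a_0$ even when $\alpha$, $f$, $w$ and $wf'$ are all smooth and bounded (Example \ref{ex:anchor}). So this route does not by itself prove the theorem of \citet{Hines2021}. Our proof is also an exchange of integrals, arranged so that there is no cancellation to lose.

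The device we use is classical. Slicing the region between two distribution functions in both directions is how one computes the Wasserstein distance on the line \citep{DallAglio1956,Vallender1974}. \citet{DiCrescenzo1999} uses the gap between two ordered distribution functions as a weight on $f'$. For $\alpha(a)=a$, \citet{Pinelis2009} pairs positive and negative mass by inverting cumulative masses, in order to decompose a mean-zero law into two-point laws. What we add is the observation that the quantile pairing of the two parts of a general representer turns Fubini's condition into the existence of the ADE, so that nothing remains to be checked.

\section{From representers to weights}

\subsection{Preliminaries}

Suppose that, given $X=x$, the treatment has distribution function $F(a|x)$ and a density $p_0(a|x)$ that is positive on an open, possibly unbounded, interval $\Omega(x)$ and zero elsewhere. Let $\mathcal H$ be the space of square integrable functions of $(A,X)$, with inner product $\langle f,g\rangle=E(fg)$. We omit the arguments $(A,X)$ inside expectations, and write $g_\pm=\max(\pm g,0)$. The class studied by \citet{Hines2021} is
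\[
\mathcal R=\{\alpha\in\mathcal H:\ E(\alpha\mid X)=0,\ E(\alpha A)=1\}.
\]
We call $f$ differentiable if $f(\cdot,x)$ has a derivative at every point of $\Omega(x)$. The derivative need not be continuous or locally integrable.

Besides the Fubini--Tonelli theorem, the proof uses only the fundamental theorem of calculus: if $g$ is differentiable at every point of $[b,c]$ and $g'$ is integrable there, then $\int_b^c g'=g(c)-g(b)$ \citep[Theorem 7.21]{Rudin1987}.

\subsection{The representation theorem}
\label{sect:main}

\begin{theorem}[\citealp{Hines2021}, Theorem 1]
\label{thm:main}
For $\alpha\in\mathcal R$ and $a\in\Omega(x)$, let
\begin{align}
w(a,x)=\frac{F(a|x)\{1-F(a|x)\}}{p_0(a|x)}\big\{E(\alpha\mid A>a,X=x)-E(\alpha\mid A\le a,X=x)\big\}. \label{weight}
\end{align}
Then, for every differentiable $f\in\mathcal H$, the identity $\langle f,\alpha\rangle=E(wf')$ holds whenever the expectation on its right exists.
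Proof in Appendix \ref{app:main}.
\end{theorem}

Existence of $E(wf')$ is implicit in the original statement. It is not automatic, as Example \ref{ex:boundary} shows, and without it the identity has no meaning. We take existence to mean that $wf'$ is integrable. Allowing the values $\pm\infty$ would change nothing, because they never occur (Appendix \ref{app:infinite}).

The two further properties of the weight established by \citet{Hines2021} can be read from the same construction.

\begin{corollary}
\label{cor:weight}
The weight \eqref{weight} is integrable and $E(w\mid X)=E(\alpha A\mid X)$, so that $E(w)=1$. Moreover, $w(\cdot,x)\ge0$ if $\alpha(\cdot,x)$ is non-positive to the left of some point and non-negative to its right, in particular if $\alpha(\cdot,x)$ is increasing.
Proof in Appendix \ref{app:cor}.
\end{corollary}

Non-negativity under a single sign change, rather than monotonicity, is the observation behind Remark 2 of \citet{Yu2026}.

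\begin{remark}
The proof expresses $E(\alpha f\mid X=x)$ as an integral of contrasts $f(q_+,x)-f(q_-,x)$ between matched treatment values $q_-$ and $q_+$. This step needs no density. For a binary treatment the matched values are always $0$ and $1$, and the integral equals $E(\alpha A\mid X=x)\{f(1,x)-f(0,x)\}$. This is the weighted average treatment effect representation that \citet{Hines2021} state separately.
\end{remark}

The following examples, which have no covariates, support the comparisons in Section \ref{sect:related}. They play no part in the proof.

\begin{example}[Boundary terms]
\label{ex:boundary}
Let $A$ be standard normal and $\alpha(a)=a$, so that $w=1$. For $j\ge1$ take a smooth bump $f_j$ supported in $(j-1/2,j+1/2)$ with $f_j(j)=1/p_0(j)$. Make it so narrow that $\|f_j\|\le2^{-j}$ and $p_0\ge p_0(j)/2$ on its support. Then $f=\sum_jf_j$ is smooth and lies in $\mathcal H$. The product $fwp_0$ equals $1$ at positive integers and $0$ at half-integers, so it has no limit at infinity. Each bump contributes at least $1/2$ to both $E\{(f')_+\}$ and $E\{(f')_-\}$, so $E(wf')$ is undefined.
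\end{example}

\begin{example}[Expansion about a fixed point]
\label{ex:anchor}
Let $A$ be uniform on $(0,1)$ and $w(a)=ca^2\sin^2(\pi/a)$, with $c$ chosen so that $E(w)=1$. Then $\alpha=-w'$ is bounded, belongs to $\mathcal R$, and has weight $w$. For $f(a)=\cos(\pi/a)$ the function $wf'=c\pi\sin^3(\pi/a)$ is bounded, so Theorem \ref{thm:main} applies. On the interval $[1/(j+1),1/j]$, however, $|f'|$ has integral $2$ and $|\alpha|$ has integral at least $2c/(j+1)^2$. For any $a_0\in(0,1)$ and any integer $j_0\ge1/a_0$, the expectation in \eqref{anchor} is therefore at least $\sum_{j>j_0}4c(j-j_0)/(j+1)^2=\infty$.
\end{example}

\subsection{Efficient choice of representer}
\label{sect:optimal}

Extending the criterion of \citet{Crump2006}, \citet{Hines2021} minimise $V(\alpha)=E(\sigma^2\alpha^2)$, where $\sigma^2=\mathrm{var}(Y\mid A,X)>0$. They do so over $\mathcal R$, and over the set $\mathcal R^*$ of $\alpha\in\mathcal H$ with $E(\alpha\mid X)=0$ and $E(\alpha A\mid X)=1$. Put
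\[
\tilde\pi(X)=\frac{E(A/\sigma^2\mid X)}{E(1/\sigma^2\mid X)},\qquad d=\frac{A-\tilde\pi(X)}{\sigma^2}.
\]

\begin{theorem}[\citealp{Hines2021}, Theorems 2 and 3]
\label{thm:opt}
Let either (a) $\mathcal C=\mathcal R$ and $\alpha^*=d/E(dA)$, or (b) $\mathcal C=\mathcal R^*$ and $\alpha^*=d/E(dA\mid X)$. Suppose that $\alpha^*$ is well defined and lies in $\mathcal H$. Then $\alpha^*\in\mathcal C$ and
\[
V(\alpha)=V(\alpha^*)+V(\alpha-\alpha^*)\qquad\text{for all }\alpha\in\mathcal C.
\]
Hence $\alpha^*$ minimises $V$ over $\mathcal C$, uniquely if the minimum is finite.
Proof in Appendix \ref{app:opt}.
\end{theorem}

The proof replaces the Lagrangian calculations of the original by the Gauss--Markov argument, for which we claim no novelty. The function $d$ is familiar from the efficiency bound for the partially linear model \citep{Chamberlain1992}.

\section{Discussion}

The identity $\langle f,\alpha\rangle=E(wf')$ equates two ways of integrating over one plane region. Every horizontal slice of the region is a compact segment of the support, apart from an end point, so the behaviour of $f$ at the boundary never arises. Every vertical slice carries a single sign, so no moment condition beyond the existence of the ADE is required. The proof uses square integrability only to ensure that $\alpha$ and $\alpha f$ are integrable. It also applies unchanged to locally absolutely continuous $f$, such as regression functions with kinks. It relies on the ordering of the real line, and we make no claim about vector-valued treatments.

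\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

For almost every $x$, the functions $\alpha$, $\alpha f$ and $wf'$ are integrable given $X=x$, and $\alpha$ has conditional mean zero. Fix such an $x$, drop it from the notation, and write $E_x$ for the conditional expectation. It suffices to show that $E_x(wf')=E_x(\alpha f)$.

Since $E_x(\alpha)=0$, the continuous functions $H_\pm(a)=E_x\{\alpha_\pm\I(A\le a)\}$ increase on $\Omega$ from $0$ to the same limit $m$. For the same reason, $H_-(a)-H_+(a)$ equals both $E_x\{\alpha\I(A>a)\}$ and $-E_x\{\alpha\I(A\le a)\}$, so \eqref{weight} reads
\[
wp_0=F(H_--H_+)+(1-F)(H_--H_+)=H_--H_+.
\]
For $0<u<m$ define the quantiles $q_\pm(u)=\min\{a\in\Omega:H_\pm(a)\ge u\}$. Then $q_\pm(u)\le a$ if and only if $u\le H_\pm(a)$. Hence $q_\pm$ carries Lebesgue measure on $(0,m)$ to the measure $\alpha_\pm p_0\,da$, and we may define
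\[
k(a,u)=\I\{u\le H_-(a)\}-\I\{u\le H_+(a)\}=\I\{q_-(u)\le a\}-\I\{q_+(u)\le a\}.
\]
By the first expression, $k(a,\cdot)$ has constant sign and integral $w(a)p_0(a)$, so $\iint|kf'|=E_x|wf'|<\infty$. By the second, $k(\cdot,u)$ is the signed indicator of the segment from $q_-(u)$ to $q_+(u)$. Fubini's theorem and the fundamental theorem of calculus give
\begin{align}
E_x(wf')=\int_0^m\!\!\int_{q_-(u)}^{q_+(u)}f'(a)\,da\,du=\int_0^m\big[f\{q_+(u)\}-f\{q_-(u)\}\big]\,du=E_x(\alpha_+f)-E_x(\alpha_-f). \label{key}
\end{align}
The right-hand side is $E_x(\alpha f)$. \qed

\subsection{Proof of Corollary \ref{cor:weight}}
\label{app:cor}

In the notation above,
\[
E_x|w|=\iint|k|=\int_0^m|q_+-q_-|\,du\le\int_0^m(|q_+|+|q_-|)\,du=E_x|\alpha A|.
\]
Thus $w$ is integrable, and \eqref{key} with $f(a)=a$ gives $E_x(w)=E_x(\alpha A)$. Under the sign condition, $H_+=0$ to the left of the given point and $H_-=m$ to its right, so $wp_0=H_--H_+\ge0$. \qed

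\subsection{The weighted ADE is never infinite}
\label{app:infinite}

Claim: If $\alpha\in\mathcal R$, $f\in\mathcal H$ is differentiable, and one of $(wf')_+$ and $(wf')_-$ is integrable, then so is the other.

Proof: We use the fact that if $g$ is differentiable on $[b,c]$ and one of $(g')_\pm$ is integrable, then so is the other. Indeed, derivatives and Lebesgue integrable functions are Henstock integrable, and non-negative Henstock integrable functions are Lebesgue integrable \citep[Chapter 9]{Gordon1994}.

Replacing $f$ by $-f$ if necessary, suppose that $(wf')_-$ is integrable. Since $k(a,\cdot)$ has the sign of $w(a)$, we have $\iint(kf')_\pm=E_x\{(wf')_\pm\}$. For almost every $x$ and $u$, therefore, $(kf')_-$ is integrable in $a$, and the fact above makes $f'$ integrable between $q_-(u)$ and $q_+(u)$. So \eqref{key} remains valid, by Tonelli's theorem applied to each of $(kf')_\pm$. Averaging over $X$ gives $E\{(wf')_+\}=E(\alpha f)+E\{(wf')_-\}<\infty$. \qed

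\subsection{Proof of Theorem \ref{thm:opt}}
\label{app:opt}

The definition of $\tilde\pi$ gives $E(d\mid X)=0$, so $\alpha^*\in\mathcal C$. Write $\alpha^*=c(X)d$, and for $\alpha\in\mathcal C$ let $h=\alpha-\alpha^*$. Since $E(h\mid X)=0$,
\[
E(\sigma^2\alpha^*h\mid X)=c(X)E[\{A-\tilde\pi(X)\}h\mid X]=c(X)E(hA\mid X).
\]
In case (a) this has mean zero, because $c$ is constant and $E(hA)=0$. In case (b) it is zero. Expanding $\sigma^2(\alpha^*+h)^2$ and averaging, first given $X$ and then over $X$, yields $V(\alpha)=V(\alpha^*)+V(h)$. \qed

\end{document}
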